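\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
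\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}

\title[Free curves and Grauert--M\"ulich]{Free curves and the Grauert--M\"ulich theorem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Grauert--M\"ulich theorem for rational curves in every positive characteristic. On general smoothings of trees of suitable very free curves, a sheaf splits according to its Harder--Narasimhan slopes, with an error independent of the size of the tree. We use this to pass from free curves of positive genus to very free rational curves. On a separably rationally connected variety the two occupy the same rays inside the cone spanned by all covering families of rational curves, separable or not. Moreover, a free curve of positive genus forces separable rational connectedness on every smooth image of a toric variety, a flag variety or a separably rationally connected manifold of Picard number one, however inseparable the morphism.
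\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$. A morphism $f:C\to X$ from a smooth projective curve is \emph{free} if $f^*\sT_X$ is globally generated and has no first cohomology. A rational curve is \emph{very free} if $f^*\sT_X$ is ample, and $X$ is separably rationally connected when it carries such a curve. Gounelas \cite{gounelas} showed that $\sT_X$ is ample on every free curve of genus at least one, and that in characteristic zero such a curve makes $X$ rationally connected. He asked whether it makes $X$ separably rationally connected in characteristic $p$ \cite[Remark 5.6]{gounelas}. The question has gained weight now that smooth Fano varieties without free rational curves are known \cite{ww}, while free curves of large genus can be constructed from slope positivity of $\sT_X$ \cite{jlr25,jlr26}.

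To go from higher genus to genus zero, one has to produce enough rational curves, and one has to show that a sheaf with positive slopes is positive on some of them. In characteristic zero the second step is provided by the Grauert--M\"ulich theorem, in the forms given for free curves by Lehmann--Riedl \cite{lr} and Lehmann--Riedl--Tanimoto \cite{lrt}. The proof uses that a map with zero derivative is constant, and the classical statement is false in characteristic $p$ \cite{ein}. Our first result supplies this step for every $p$. A family of very free curves is said to have \emph{irreducible fibres} if evaluation at a point of $\bP^1$ has geometrically irreducible generic fibre. Every very free class has a multiple carrying such a family (Lemma \ref{irreducible}).

\begin{theorem*}[see \ref{gm}]
Let $X$ be a smooth quasi-projective variety in characteristic $p>0$, and $M$ a family of very free rational curves of class $\beta$ with irreducible fibres. Let $\sE$ be a torsion free sheaf whose Harder--Narasimhan slopes with respect to $\beta$ are $\mu_1\geq\dots\geq\mu_r$. There is a constant $c$ such that, for every $m\geq 1$, the general smoothing $f$ of a tree of $m$ curves from $M$ satisfies
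\[
f^*\sE\cong\bigoplus_{i=1}^r\sO_{\bP^1}(a_i),\qquad |a_i-m\mu_i|\leq c.
\]
\end{theorem*}

The idea is that a large gap in the splitting type makes the destabilising subbundle descend through a high power of a relative Frobenius morphism. After degenerating to the tree, this spreads the subbundle over a thick infinitesimal neighbourhood of each component. The components come from one fixed family, so a sufficiently thick neighbourhood already detects a subsheaf on $X$.

Next we consider which classes contain very free rational curves, a problem that enters Geometric Manin's conjecture in characteristic $p$ \cite[Section 3]{lt}. Let $\Cov(X)\subset N_1(X)_{\mathbb R}$ be the convex cone spanned by the classes of rational curves whose deformations cover $X$. These curves may cover $X$ inseparably and may be badly obstructed. We show that positivity of the slopes of $\sT_X$ is all that is needed to trade them for very free ones.

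\begin{theorem*}[see \ref{cone}]
Let $X$ be smooth, projective and separably rationally connected in characteristic $p>0$, and let $\beta$ be a rational class in the relative interior of $\Cov(X)$. The following are equivalent.
\begin{enumerate}
\item A multiple of $\beta$ is the class of a very free rational curve.
\item A multiple of $\beta$ is the class of a free curve of genus at least one.
\item $\mu^{\min}_\beta(\sT_X)>0$.
\end{enumerate}
\end{theorem*}

Since the first theorem applies to any sheaf, it can be used on a variety that dominates $X$ inseparably. This answers Gounelas' question for the following varieties, in all dimensions and characteristics.

\begin{theorem*}[see \ref{descent}]
Let $Y\to X$ be a surjective morphism of smooth projective varieties in characteristic $p>0$. Suppose that $Y$ is toric, a flag variety, or separably rationally connected of Picard number one. If $X$ has a free curve of genus at least one, then $X$ is separably rationally connected.
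\end{theorem*}

The version proved below allows singularities and produces the curve in the smooth locus. In the last section we show that Koll\'ar's differential form \cite{kollar95} is the only obstruction to very free rational curves in the smooth locus of an inseparable cyclic cover of $\bP^n$ with isolated singularities. We do not settle Gounelas' question for arbitrary $X$. Remark \ref{open} says what is missing.

The closest earlier results in characteristic $p$ are those of Shen \cite{shen} and Tian \cite{tian}, who relate separable rational connectedness to subsheaves of $\sT_X$, starting from free rational curves on $X$ itself. Several of our tools come from elsewhere. Factoring a Grauert--M\"ulich map through Frobenius goes back at least to Ein \cite{ein}. The first two steps of Proposition \ref{formal} are arguments of Hartshorne \cite{hartshorne} and Gieseker \cite{gieseker}. The comb with conjugate teeth in Lemma \ref{irreducible} is Koll\'ar's \cite{kollar99}. The blow-up in Lemma \ref{teeth} is adapted from Xu--Xu \cite{xx}, who also report related work of Starr and Tian.

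\section{Slopes and trees of rational curves}

From now on $k$ has characteristic $p>0$. Unless stated otherwise, $X$ is a smooth quasi-projective variety of dimension $n\geq1$. Curves mapping to $X$ are always projective. A general deformation of a free curve meets any given dense open set and misses any given closed set of codimension at least two (see \cite[II.3]{kollar}).

By a \emph{class} we mean a homomorphism $\beta:\Pic X\to\bQ$. The class $[f]$ of a curve is $\sL\mapsto\deg f^*\sL$. A class is \emph{nef} if it is non-negative on effective divisors, as is the case for a curve whose deformations cover $X$. For $\beta$ nef and $\sE\neq0$ torsion free, put $\mu_\beta(\sE)=\beta(\det\sE)/\rk\sE$. Let $\mu_\beta^{\max}(\sE)$ be the largest slope of a non-zero subsheaf, and $\mu^{\min}_\beta(\sE)$ the smallest slope of a non-zero torsion free quotient. These exist because $\sE$ is both a subsheaf and a quotient of a sum of line bundles, and all our classes have bounded denominators.

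The usual argument gives a unique maximal destabilising subsheaf and a Harder--Narasimhan filtration. We list the slopes of the latter with multiplicities equal to the ranks. They do not change when a closed set of codimension at least two is removed from $X$. From the definition,
\begin{equation}\label{concave}
\mu^{\min}_{\beta+\beta'}(\sE)\geq\mu^{\min}_{\beta}(\sE)+\mu^{\min}_{\beta'}(\sE).
\end{equation}

\begin{lemma}\label{positive}
If $f$ is a very free rational curve or a free curve of genus at least one, then $\mu^{\min}_{[f]}(\sT_X)>0$.
\end{lemma}
\begin{proof}
Let $\sQ\neq 0$ be a torsion free quotient of $\sT_X$. A general deformation $f'$ of $f$ lies where $\sQ$ is locally free. The bundle $f'^*\sT_X$ is ample, by \cite[Proposition 2.2]{gounelas} if the genus is positive. Hence its quotient $f'^*\sQ$ has positive degree.
\end{proof}

A \emph{tree} is a connected nodal curve of arithmetic genus zero.

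\begin{lemma}\label{tree}
Let $\sE$ be a vector bundle on a tree $C$ with components $C_v$.
\begin{enumerate}
\item If each $\sE|_{C_v}$ is globally generated, then $H^1(C,\sE)=0$ and each restriction $H^0(C,\sE)\to H^0(C_v,\sE)$ is surjective.
\item If all summands of $\sE|_{C_v}$ have degree at least $b_v$, then on a nearby smooth fibre of any deformation of $(C,\sE)$ all summands have degree at least $\sum b_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part follows by removing one end component at a time. For the second, after an \'etale base change the family has a line bundle of degree $-b_v$ on each $C_v$. The twist of $\sE$ by it is globally generated with no $H^1$ by the first part, and this is an open condition.
\end{proof}

Let $\fM$ be the algebraic stack of maps from trees to $X$ such that $\sT_X$ is globally generated on each component. By Lemma \ref{tree} it is smooth over the stack of trees. So it is smooth, its nodes can be smoothed independently, and any deformation of one component extends to the whole tree. The \emph{general smoothing} of a point of $\fM$ is the general member of the unique component of $\fM$ containing it.

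\begin{definition}
A \emph{very free family} is a connected component $M$ of the open subscheme of very free maps in $\Hom(\bP^1,X)$. It is a smooth variety, stable under $\operatorname{PGL}_2$, and $\ev_0:M\to X$, $f\mapsto f(0)$, is smooth. We say that $M$ has \emph{irreducible fibres} if the generic fibre of $\ev_0$ is geometrically irreducible.
\end{definition}

\begin{lemma}\label{irreducible}
If $\beta$ is the class of a very free rational curve, then for some $l\geq1$ there is a very free family of class $l\beta$ with irreducible fibres.
\end{lemma}
\begin{proof}
Put $K=k(X)$. The generic fibre of $\ev_0$ for the given curve is smooth, so it has a point over a separable extension $K'/K$ of some finite degree $l$. Embed $\Spec K'$ in $\bA^1_K\subset\bP^1_K$ and glue on the corresponding curve $\bP^1_{K'}\to X$ along its point $0$. Map the handle $\bP^1_K$ to the generic point of $X$ and mark $\infty$ on it.

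Consider the stack of points of $\fM$ with a marked smooth point, and let $\mathfrak N$ be its component containing this comb. Evaluation $\mathfrak N\to X$ is smooth. Its generic fibre is smooth and connected and has a $K$-point, so it is geometrically irreducible. By Lemma \ref{tree} the very free maps with smooth domain are dense in $\mathfrak N$. They form a stack $[M/B]$, where $B\subset\operatorname{PGL}_2$ is the stabiliser of $0$. As $B$ is connected, $M$ is a very free family with irreducible fibres.
\end{proof}

\section{Subbundles on a formal neighbourhood}

In this section and the next, $M$ is a very free family of class $\beta$ with irreducible fibres. Let $\sE$ be a vector bundle of rank $r$ on $X$. We use the same letter for its pullbacks.

For $f\in M$, let $\Gamma\subset Y=\bP^1\times X$ be the graph and $\sI$ its ideal. Let $\Gamma_N$ be the subscheme defined by $\sI^{N+1}$, and $\hat Y$ the formal completion of $Y$ along $\Gamma$. A \emph{$j$-plane} on $\Gamma_N$ or $\hat Y$ is a line bundle $\sS$ on it, together with a map $\sigma:\sS\to\bigwedge^j\sE$ which satisfies the Pl\"ucker equations and is not identically zero on $\Gamma$. Its \emph{degree} is $\deg\sS|_\Gamma$. Note that $\sigma$ may have zeros.

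\begin{proposition}\label{formal}
A $j$-plane on $\hat Y$ has degree at most $j\mu_\beta^{\max}(\sE)$.
\end{proposition}
\begin{proof}
Let $(\sS,\sigma)$ have degree $s$.

\emph{Step 1: the plane is algebraic.} For an affine open $\Spec B\subset Y$ meeting $\Gamma$, the completion $\hat B$ along $\sI$ is a regular domain. A non-zero section of a line bundle on $\hat Y$ is non-zero on each such open set, as one sees from its leading term along $\Gamma$. So the ratios of global sections of line bundles on $\hat Y$ form a field $\hat K$, which contains $K=k(Y)$ and embeds in the fraction field of each $\hat B$.

All summands of $\sI/\sI^2=f^*\Omega_X$ are negative. Hence, for a line bundle $\sN$ on $\hat Y$,
\[
h^0(\hat Y,\sN^{b})\leq\sum_{0\leq i\leq b\deg\sN|_\Gamma}h^0(\Gamma,\sN^b\otimes\Sym^if^*\Omega_X)=O(b^{n+1}).
\]
Any $n+2$ elements of $\hat K$ can be written as $t_i/t_0$, with $t_0,\dots,t_{n+2}$ sections of one $\sN$. The number of monomials of degree $b$ in the $t_i$ grows like $b^{n+2}$, so these elements are algebraically dependent over $k$. Thus $\hat K$ is algebraic over $K$. Embedding $\bigwedge^j\sE$ in a sum of copies of a line bundle on $Y$, we see that $\sigma$ defines a $j$-dimensional subspace of $\sE\otimes K'$ for some finite extension $K\subset K'\subset\hat K$.

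\emph{Step 2: the graph lifts.} Let $\pi:Y'\to Y$ be the normalisation of $Y$ in $K'$. Each $\hat B$ is normal, so it contains the integral closure of $B$ in $K'$. This gives a $Y$-morphism $\hat Y\to Y'$, and in particular a lift $\gamma:\Gamma\to Y'$. For a closed point $y\in\Gamma$ the composite
\[
\hat\sO_{Y,y}\to\hat\sO_{Y',\gamma(y)}\to\hat\sO_{Y,y}
\]
is the identity. The middle ring is a domain, since $Y'$ is a normal variety, and has dimension $n+1$. So both maps are isomorphisms. Hence $\pi$ is \'etale along $\gamma$ and $K'/K$ is separable.

The subspace found in Step 1 defines a saturated subsheaf $\sF\subset\pi^*\sE$ of rank $j$. On the smooth locus of $Y'$, the map $\tau:\det\sF\to\bigwedge^j\sE$ vanishes only in codimension at least two. Therefore, over each factorial ring $\hat\sO_{Y,y}$, the map $\sigma$ is a regular multiple of $\tau$. It follows that $\deg\gamma^*\det\sF\geq s$.

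\emph{Step 3: the cover splits over the generic graph.} Let $Y'_{\mathrm{et}}$ be the \'etale locus of $\pi$. The scheme of sections of $Y'_{\mathrm{et}}\to\bP^1$ is \'etale over $\Hom(\bP^1,X)$, so its component through $\gamma$ dominates $M$. Let $\Omega$ be a separable closure of $k(M)$, and $\Gamma_\Omega$ the graph of the generic member of $M$. Then $\Gamma_\Omega$ has a lift to $Y'_{\mathrm{et}}$ on which $\det\sF$ has degree at least $s$.

The map $\bA^1\times M\to\bA^1\times X$, $(z,g)\mapsto(z,g(z))$, differs from $\mathrm{id}\times\ev_0$ by an automorphism of the source, given by translating the parameter. Its generic fibre is therefore geometrically irreducible, and $K'\otimes_Kk(M)(z)$ is a field. Our lift embeds this field in the Galois extension $\Omega(z)$ of $k(M)(z)$. So the lift has $d=\deg\pi$ distinct Galois conjugates.

All the conjugates lie in $Y'_{\mathrm{et}}$, so they are pairwise disjoint, and $\det\sF$ has degree at least $s$ on each. As $Y$ is normal, a geometric fibre of $\pi$ has at most $d$ points. We conclude that $\pi$ is finite \'etale over an open set $Y^\circ\subset Y$ containing $\Gamma_\Omega$, and splits completely over $\Gamma_\Omega$.

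\emph{Step 4: descent to $X$.} Let $Y''\to Y^\circ$ be the Galois closure, with group $G$. It also splits completely over $\Gamma_\Omega$. The average of the degrees on the $|G|$ lifts of $\Gamma_\Omega$ is a $G$-invariant nef class on $Y''$, for which the pullback of $\sF$ has slope at least $s/j$. The maximal destabilising subsheaf of $\sE|_{Y''}$ for this class is $G$-invariant, so it descends to $Y^\circ$. Extend it to a saturated subsheaf $\sG\subset\sE$ on $Y$. The slope of $\sG$ on $\Gamma_\Omega$ is at least $s/j$.

Write $\det\sG=\sO(a)\boxtimes\sL$. Restricting the non-zero map $\det\sG\to\bigwedge^{\rk\sG}\sE$ to a general $\bP^1\times\{x\}$ gives $a\leq0$. Hence $\beta(\sL)/\rk\sG\geq s/j$. For general $z$, the restriction of $\sG$ to $\{z\}\times X$ is a subsheaf of $\sE$ of the same rank, with determinant $\sL$. Thus $\mu^{\max}_\beta(\sE)\geq s/j$.
\end{proof}

\begin{corollary}\label{finite}
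There is an integer $N$ with the following property. Let $L$ be a field extension of $k(M)$, and $f:\bP^1_L\to X$ the generic member of $M$. For every $1\leq j\leq r$, a $j$-plane on $\Gamma_N\subset\bP^1_L\times_kX$ has degree at most $j\mu^{\max}_\beta(\sE)$.
\end{corollary}
\begin{proof}
We may work over an algebraic closure $\Omega$ of $k(M)$. The degree of a $j$-plane is at most that of the top summand of $\bigwedge^jf^*\sE$. So only finitely many pairs $(j,s)$ with $s>j\mu_\beta^{\max}(\sE)$ need to be excluded. Fix one.

We have $H^0(\Gamma_N,\sO)=\Omega$. The degree $s$ part of the Picard scheme of $\Gamma_N$ is of finite type, being a torsor under an iterated extension of vector groups. Rigidify line bundles at a point of $\Gamma$. Then $j$-planes of degree $s$ on $\Gamma_N$ are represented by a locally closed subscheme $T_N$ of a linear scheme over this Picard scheme. In particular $T_N$ is of finite type.

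If every $T_N$ were non-empty, compactness of the constructible topology would give a sequence of points compatible under the restriction maps $T_{N+1}\to T_N$. This is a $j$-plane of degree $s$ on $\hat Y$ over some algebraically closed extension $L$ of $\Omega$. Proposition \ref{formal} over $L$ gives $s\leq j\mu_\beta^{\max}(\sE_L)$. But $\mu_\beta^{\max}(\sE_L)=\mu_\beta^{\max}(\sE)$, as a subsheaf over $L$ can be spread out and specialised to $k$. This is a contradiction, so $T_N$ is empty for large $N$.
\end{proof}

\section{Frobenius and the restriction theorem}

We now show that a large gap on the general smoothing produces a $j$-plane on a thick neighbourhood of each component of the tree.

\begin{proposition}\label{top}
Let $\sE$ and $N$ be as in Corollary \ref{finite}, and let $q=p^e>N$. Let $f$ be the general smoothing of a tree with $m\geq2$ components, all in $M$. Write $f^*\sE=\bigoplus\sO(a_i)$ with $a_1\geq\dots\geq a_r$. Then
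\[
a_1\leq m\mu^{\max}_\beta(\sE)+(r-1)q.
\]
\end{proposition}
\begin{proof}
Let $j$ be the first index with $a_j-a_{j+1}\geq q$, and put $j=r$ if there is none. Then $a_i\geq a_1-(r-1)q$ for $i\leq j$, so it is enough to prove
\begin{equation}\label{goal}
a_1+\dots+a_j\leq mj\mu^{\max}_\beta(\sE).
\end{equation}
This is clear for $j=r$, so assume $j<r$.

\emph{Step 1: the family.} Take a smooth chart of $\fM$ at the tree. The loci where the individual nodes persist are $m-1$ smooth divisors meeting transversally. Blow up their intersection. Let $V$ be a small open neighbourhood of the generic point $\eta$ of the exceptional divisor $D$, let $U\to V$ be the universal curve, and let $\ev:U\to X$ be the evaluation map. The fibres over $V\setminus D$ are smooth. At a node, $U$ has local equation $xy=t$, where $t$ is an equation of $D$. So $U$ is a smooth variety.

Let $R$ be a closed fibre. A section of $\ev^*\sT_X|_R$ is a first order deformation of the map with constant domain. It is induced by a tangent vector to $V$, because $V\setminus D$ is smooth over $\fM$ and $D$ is smooth over the stratum where all nodes persist. It follows that
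\[
H^0(R,\sT_U|_R)\to H^0(R,\ev^*\sT_X|_R)
\]
is surjective. Since $\ev^*\sT_X|_R$ is globally generated, $\ev$ is smooth. If $R$ is smooth, then $\sT_U|_R$ is an extension of a trivial bundle by $\sO(2)$, so $H^1(R,\sT_{U/X}|_R)=0$. Thus
\begin{equation}\label{minusone}
\text{all summands of }\sT_{U/X}|_R\text{ have degree at least }-1.
\end{equation}

\emph{Step 2: descent through Frobenius.} Shrinking $V$ around $\eta$, we may assume that $\sE$ has splitting type $(a_i)$ on every smooth fibre. Over the union $U^\circ$ of these fibres, the first $j$ summands form a subbundle. It defines an $X$-morphism $\phi:U^\circ\to\Gr$ to the Grassmann bundle of rank $j$ subspaces of $\sE$. On a smooth fibre, $\phi^*\sT_{\Gr/X}$ is the sum of the $\sO(a_{i'}-a_i)$ with $i\leq j<i'$. All of these have degree at most $-q$.

Write $F$ for absolute Frobenius. Put $U_i=U\times_{\ev,X,F^i}X$, regarded as a smooth $X$-scheme through the second projection. The relative Frobenius
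\[
F_i=(F^i,\ev):U\to U_i
\]
is a flat homeomorphism, and $F_i^*\sT_{U_i/X}=(F^i)^*\sT_{U/X}$.

Suppose that $i<e$ and $\phi=\phi_i\circ F_i$ for an $X$-morphism $\phi_i:U_i^\circ\to\Gr$. The relative differential of $\phi_i$ pulls back to a map
\[
(F^i)^*\sT_{U/X}\to\phi^*\sT_{\Gr/X}.
\]
On a smooth fibre, the summands of the source have degree at least $-p^i>-q$ by \eqref{minusone}. So the map vanishes, and hence so does the relative differential of $\phi_i$. The kernel of $d:\sO_{U_i}\to\Omega_{U_i/X}$ is $\sO_{U_{i+1}}$, so $\phi_i$ factors through $U^\circ_{i+1}$. By induction $\phi=\phi_e\circ F_e$.

Through the Pl\"ucker embedding, $\phi_e$ defines a line subbundle of $\bigwedge^j\sE$ on $U_e^\circ$. Since $U_e$ is regular, its saturation is a line bundle $\sS$ on $U_e$. The inclusion $\sigma:\sS\to\bigwedge^j\sE$ satisfies the Pl\"ucker equations and vanishes only in codimension at least two.

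\emph{Step 3: restriction to the components.} Let $\iota_v:\bP^1_L\to U$, for $1\leq v\leq m$, be the components of a geometric fibre over $\eta$. The degree of $F_e^*\sS$ on the fibres of $U\to V$ is constant, so
\begin{equation}\label{sum}
a_1+\dots+a_j=\sum_v\deg\iota_v^*F_e^*\sS.
\end{equation}
Each $\iota_v$ dominates a divisor in $U$, so $\iota_v^*F_e^*\sigma\neq0$. Every deformation of a component extends to the tree. So after enlarging $L$ and choosing the parametrisation generically, $f_v=\ev\circ\iota_v$ is the generic member of $M$.

Let $\Gamma_N\subset\bP^1_L\times_kX$ be the thickened graph of $f_v$. For a local function $h$ on $X$ we have
\[
(\pr_1^*f_v^*h)^q-(\pr_2^*h)^q=(\pr_1^*f_v^*h-\pr_2^*h)^q\in\sI^{N+1}.
\]
Thus $F^e\circ f_v\circ\pr_1=F^e\circ\pr_2$ on $\Gamma_N$, and we obtain an $X$-morphism
\[
(F^e\circ\iota_v\circ\pr_1,\ \pr_2):\Gamma_N\to U_e.
\]
Its restriction to $\Gamma$ is $F_e\circ\iota_v$. The pullback of $(\sS,\sigma)$ is therefore a $j$-plane on $\Gamma_N$ of degree $\deg\iota_v^*F_e^*\sS$. By Corollary \ref{finite}, each term on the right of \eqref{sum} is at most $j\mu_\beta^{\max}(\sE)$. This proves \eqref{goal}.
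\end{proof}

\begin{theorem}\label{gm}
Let $M$ be a very free family of class $\beta$ with irreducible fibres on a smooth quasi-projective variety $X$. Let $\sE$ be a torsion free sheaf with Harder--Narasimhan slopes $\mu_1\geq\dots\geq\mu_r$ with respect to $\beta$. There is a constant $c$ with the following property. For every $m\geq1$, the general smoothing $f$ of any tree with $m$ components, all in $M$, lies where $\sE$ is locally free, and $f^*\sE=\bigoplus\sO(a_i)$ with $a_1\geq\dots\geq a_r$ and $|a_i-m\mu_i|\leq c$.
\end{theorem}
\begin{proof}
The case $m=1$ can be absorbed in $c$. The tree can be deformed, keeping its nodes, to miss any closed set of codimension at least two. So we may remove such a set from $X$ and assume that the graded pieces of the Harder--Narasimhan filtration are locally free.

Let $\sG$ be one of these pieces. By Proposition \ref{top}, the summands of $f^*\sG$ have degree at most $m\mu_\beta(\sG)$ plus a constant. Their average is exactly $m\mu_\beta(\sG)$, so all are within a constant of this value. Hence $f^*\sE$ has an increasing filtration whose successive quotients are line bundles of degrees $b_1,\dots,b_r$, with $|b_i-m\mu_i|\leq c$ for some $c$ independent of $m$ and of the tree.

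The $i$th step of this filtration shows that $a_i\geq\min(b_1,\dots,b_i)\geq m\mu_i-c$. Dually, $a_i\leq\max(b_i,\dots,b_r)\leq m\mu_i+c$.
\end{proof}

Together with Lemma \ref{irreducible} this gives the form we shall use.

\begin{corollary}\label{usable}
Let $\beta$ be a class with a positive multiple represented by a very free rational curve. Let $\sE$ be a vector bundle and let $\delta<\mu^{\min}_\beta(\sE)$. For all sufficiently large and divisible $m$, there is a very free rational curve $f$ of class $m\beta$ such that every summand of $f^*\sE$ has degree greater than $m\delta$. \qed
\end{corollary}

\begin{remark}
In contrast with characteristic zero, $c$ cannot be bounded in terms of $M$ and the rank. The bundle $(F^e)^*\sT_{\bP^n}$ is semistable, but on a rational curve whose degree is not divisible by $n$, two of its summands differ in degree by at least $p^e$.
\end{remark}

\section{From free curves to very free rational curves}

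The usual smoothing of combs \cite[II.7]{kollar} requires free teeth. The next lemma allows arbitrary teeth, at a fixed cost per tooth to the positivity of the handle. The construction is adapted from \cite[Section 3]{xx}.

\begin{lemma}\label{teeth}
Let $f,g_1,\dots,g_l:\bP^1\to X$ be morphisms, and let $z_1,\dots,z_l\in\bA^1$ be distinct points with $f(z_i)=g_i(0)$. Suppose that, for some integer $a\geq1$,
\begin{enumerate}
\item each $g_i^*\sT_X(a)$ is globally generated,
\item $f$ is constant on each subscheme $(a+1)z_i$,
\item $f^*\sT_X(-al)$ is ample.
\end{enumerate}
Then $[f]+\sum[g_i]$ is the class of a very free rational curve.
\end{lemma}
\begin{proof}
Let $W$ be the blow-up of $\bP^1_z\times\bA^1_t$ at the points $(z_i,0)$. Its fibre over $t=0$ is a comb $W_0=B+\sum E_i$. Near $E_i$, the function $t/(z-z_i)$ is a morphism to $\bP^1$ which is an isomorphism on $E_i$ and sends $B$ to $0$. Let $\psi$ be its composite with $g_i$. This defines $\psi$ near each $E_i$, and hence on the divisor $A=a\sum E_i$.

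Blow up $W\times X$ along the graph of $\psi|_A$. Let $\cX$ be the open part on which the ideal of the centre is generated by a local equation $\lambda$ of $A$. If $x_1,\dots,x_n$ are \'etale coordinates on $X$, then
\[
\xi_\nu=(x_\nu-\psi^*x_\nu)/\lambda
\]
are relative \'etale coordinates on $\cX$ over $W$. So $\cX\to W$ is smooth, and $\sT_{\cX/W}$ is the pullback of $\sT_X$ twisted by $\sO(-A)$.

The graph of $\psi$ lifts to $\cX$ over each $E_i$, with $\xi_\nu=0$. Since $\psi$ is constant along $B$, condition (2) shows that the graph of $f$ lifts over $B$, with $\xi_\nu$ vanishing at $z_i$. These lifts glue to a section over $W_0$. Along it, $\sT_{\cX/W}$ restricts to $f^*\sT_X(-al)$ on $B$ and to $g_i^*\sT_X(a)$ on $E_i$.

By Lemma \ref{tree}(1) this bundle has no $H^1$, so the section deforms to the nearby fibres $W_t\cong\bP^1$. There $\cX$ is the product with $X$, so we obtain a rational curve of the stated class. It is very free by Lemma \ref{tree}(2).
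\end{proof}

Each use of this lemma spends positivity, and Corollary \ref{usable} restores it. Alternating the two proves the next theorem. For projective $X$, a \emph{covering class} is the class of the members of an irreducible family $T\subset\Hom(\bP^1,X)$ of non-constant maps with $\bP^1\times T\to X$ dominant. By definition these classes span $\Cov(X)$.

\begin{theorem}\label{cone}
Let $X$ be a smooth projective separably rationally connected variety, and let $\beta$ be a rational class in the relative interior of $\Cov(X)$. The following are equivalent.
\begin{enumerate}
\item A positive multiple of $\beta$ is the class of a very free rational curve.
\item A positive multiple of $\beta$ is the class of a free curve of genus at least one.
\item $\mu^{\min}_\beta(\sT_X)>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1)$\Rightarrow$(2), compose with a cover of $\bP^1$ of genus $g\geq1$ and degree at least $2g$. Lemma \ref{positive} gives (2)$\Rightarrow$(3).

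Assume (3). A very free class lies in $\Cov(X)$, and a small multiple of it can be subtracted from $\beta$ without leaving the cone. After scaling $\beta$ we may therefore write
\[
\beta=\beta_0+\gamma,\qquad\gamma=\gamma_1+\dots+\gamma_h,
\]
with $\beta_0$ the class of a very free rational curve, $h\geq1$, and each $\gamma_i$ a covering class. Put $\beta_t=\beta_0+t\gamma$. By Lemma \ref{positive} and \eqref{concave}, there is a rational $\delta>0$ with $\mu^{\min}_{\beta_t}(\sT_X)>\delta$ for all rational $t\in[0,1]$.

The $h$ covering families are of finite type. So there are a dense open $X^\circ\subset X$ and an integer $a\geq1$ such that, for each $x\in X^\circ$ and each $i$, some curve $g$ of class $\gamma_i$ has $g(0)=x$ and $g^*\sT_X(a)$ globally generated. Fix a power $q>a$ of $p$.

Suppose that (1) holds for $\beta_t$, with $t\in[0,1]$ rational. Let $\theta$ be rational with $0<\theta\leq\delta/(ah)$. We claim that (1) holds for $\beta_{t+\theta}$. By Corollary \ref{usable} there is a very free curve $f_0$ of class $m\beta_t$, with $m\theta$ an integer, on which all summands of $\sT_X$ have degree greater than $m\delta$. After a deformation, $f_0$ meets $X^\circ$. Put $f(z)=f_0(z^q)$. Then $f$ is constant on $(a+1)z$ for every $z$, and all summands of $f^*\sT_X$ have degree greater than $qm\delta$.

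Choose $l=hqm\theta$ points of $\bA^1$ mapping to $X^\circ$, and attach at them $qm\theta$ curves of each class $\gamma_i$. Since $al\leq qm\delta$, Lemma \ref{teeth} gives a very free rational curve of class $qm\beta_{t+\theta}$. This proves the claim. The bound on $\theta$ does not depend on $t$, so finitely many steps lead from $t=0$ to $t=1$.
\end{proof}

\section{Inseparable images}

We now turn to varieties which are not known in advance to have a free rational curve. Flag varieties are understood to have reduced stabilisers.

\begin{theorem}\label{descent}
Let $\pi:Y\to X$ be a surjective morphism of normal projective varieties of positive dimension, such that the preimage of the singular locus of $X$ has codimension at least two. (This holds if $X$ is smooth or $\pi$ is finite.) Suppose that $Y$ is one of the following:
\begin{enumerate}
\item a toric variety,
\item a flag variety,
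\item a $\bQ$-factorial variety of Picard number one with a very free rational curve in its smooth locus.
\end{enumerate}
If the smooth locus $X^{\mathrm{sm}}$ contains a free curve of genus at least one, then it contains a very free rational curve.
\end{theorem}
\begin{proof}
In case (1), first replace $Y$ by the finite toric cover whose lattice is generated by the primitive vectors $v_i$ of the rays. Let $f:C\to X^{\mathrm{sm}}$ be the free curve. Put $Y^\circ=Y^{\mathrm{sm}}\cap\pi^{-1}(X^{\mathrm{sm}})$ and $\sE=\pi^*\sT_X|_{Y^\circ}$. The complement of $Y^\circ$ has codimension at least two, so $\Pic Y^\circ$ is the class group of $Y$. Let $H$ be very ample on $Y$ and $d=\dim Y-\dim X$. Define a nef class on $Y^\circ$ by
\[
\alpha(D)=\deg f^*\pi_*(D\cdot H^d).
\]

We claim that $\mu^{\min}_\alpha(\sE)>0$. Let $\sQ\neq0$ be a torsion free quotient of $\sE$, and let $Z\subset Y$ be the complement of its locally free locus in $Y^\circ$. The intersection $Y_1$ of $d$ general members of $|H|$ is integral, is generically finite over $X$, and meets $Z$ in codimension at least two. Deform $f$ to miss $\pi(Z\cap Y_1)$ and the locus over which $Y_1\to X$ fails to be finite and flat. Both have codimension at least two. Then $\alpha(\det\sQ)$ is the degree of $\sQ$ on the curve $C\times_XY_1$. This curve is finite over $C$, so $\sE$ and its quotient $\sQ$ are ample on it. The claim follows.

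Next we find a nef class $\gamma$ such that, for every integer $N\geq0$, a multiple of $N\alpha+\gamma$ is the class of a very free rational curve in $Y^{\mathrm{sm}}$. A general deformation of that curve then lies in $Y^\circ$.

In case (3) any very free class $\gamma$ will do, since $\alpha$ is proportional to it. In case (2) the same choice works: $\alpha$ is a sum of classes of Schubert curves, whose translates are free and can be attached to a very free curve and smoothed.

In case (1), an integral class is given by its degrees $d_i$ on the invariant divisors $D_i$, subject to $\sum d_iv_i=0$. Suppose all $d_i>0$, and choose pairwise coprime squarefree polynomials $P_i$ of degrees $d_i$. Viewing the $v_i$ as one-parameter subgroups, the map $z\mapsto\prod v_i(P_i(z))$ extends to a rational curve of this class, meeting only orbits of codimension at most one. As the $v_i$ generate the lattice, $\sT_Y$ is a quotient of $\bigoplus\sO(D_i)$ along these orbits. So the curve is very free, and we may take for $\gamma$ any integral class with all $d_i>0$.

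By \eqref{concave}, $\mu^{\min}_{N\alpha+\gamma}(\sE)>0$ for large $N$. Corollary \ref{usable} gives $g:\bP^1\to Y^\circ$ with $g^*\sE$ ample. Then $\pi\circ g$ is a very free rational curve in $X^{\mathrm{sm}}$.
\end{proof}

\begin{remark}\label{open}
Both Theorem \ref{cone} and Theorem \ref{descent} start from a very free rational curve, on $X$ or on a variety dominating it. On an arbitrary variety with a free curve of positive genus, Bend and Break yields rational curves which may all be obstructed, and then there is no handle to use in Lemma \ref{teeth}. We do not know how to construct one, so the general case of \cite[Remark 5.6]{gounelas} is not settled here. We also do not know whether, on a separably rationally connected variety, the class of every free curve of positive genus lies in the closure of $\Cov(X)$.
\end{remark}

\section{An example: inseparable cyclic covers}

Let $n\geq2$ and let $P$ be a form of degree $pd$ on $\bP^n$. Its differential is a section $dP$ of $\Omega_{\bP^n}(pd)$. Let $\pi:X\to\bP^n$ be the cover $y^p=P$, which is singular exactly over the zeros of $dP$. For $n\geq3$, general $P$ and $pd>n+1$, Koll\'ar used a line bundle of $(n-1)$-forms to show that $X$ is not separably uniruled, although it may be Fano (\cite{kollar95}, \cite[V.5]{kollar}). We show that very free curves exist as soon as this line bundle is negative, whatever the nature of the isolated singularities.

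\begin{proposition}
Suppose that $dP$ has only isolated zeros. Then $X^{\mathrm{sm}}$ contains a very free rational curve if and only if $pd\leq n$.
\end{proposition}
\begin{proof}
Let $V\subset\bP^n$ be the complement of the zeros of $dP$, and let $\sG$ be the kernel of the surjection $dP:\sT_V\to\sO(pd)$. On $X^{\mathrm{sm}}=\pi^{-1}(V)$ there is an exact sequence
\[
0\to\pi^*\sO(d)\to\sT_X\to\pi^*\sG\to0.
\]
Since $\det\sG=\sO(n+1-pd)$, the condition $pd\leq n$ is necessary.

Assume $pd\leq n$. We claim that $\mu^{\min}(\sG)>0$ for the class of a line. It is enough to show that $H^0(V,\bigwedge^j\sG^\vee)=0$ for $1\leq j\leq n-1$. For $j=n-1$ this holds by degree. For $j\leq n-2$, use the Koszul resolution on $V$,
\[
0\to\sO(-jpd)\to\dots\to\Omega^{j-1}(-pd)\to\Omega^j\to\textstyle\bigwedge^j\sG^\vee\to0.
\]
Removing finitely many points from $\bP^n$ does not change the cohomology of a vector bundle in degrees at most $n-2$. So Bott's formula gives $H^i(V,\Omega^{j-i}(-ipd))=0$ for $0\leq i\leq j$, and the claim follows.

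By Corollary \ref{usable} there is a non-constant $g:\bP^1\to V$ with $g^*\sG$ ample. The curve $z\mapsto g(z^p)$ lifts to $X^{\mathrm{sm}}$, because $P(g(z^p))$ is a $p$th power. On the lift, $\sT_X$ is an extension of ample bundles, so the lift is very free.
\end{proof}

\end{document}
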